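# A short proof that complexity volumes are positive and finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sykiotis used acylindrical splittings over free abelian groups to define a volume for finitely generated one-ended groups. He proved that this volume is finite, that it is positive when some vertex group has positive weight, and that positivity constrains endomorphisms with finite-index image. We give short proofs of all three statements from elementary Bass–Serre theory. The original argument quotes acylindrical accessibility and Weidmann's rank formula. We replace both by one lemma, proved by a single length minimization.

## 1. Introduction

### Definitions

Write $r(K)$ for the least number of generators of a group $K$, and $b_1$ for the first Betti number. Graphs may have loops and multiple edges. All actions on graphs are without inversions.

As in [Sy], we take splittings to be minimal. Thus a *splitting* of $H$ is a minimal action on a simplicial tree $T$, or equivalently the graph of groups $Y=T/H$. It is *nontrivial* if $T$ is not a point. A vertex of $Y$ is *degenerate* if its group equals an incident edge group. The splitting is *reduced* if such an equality occurs only for loops.

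Fix integers $k,n\ge1$. An action is *$k$-acylindrical* if no nontrivial element fixes a segment of length greater than $k$. (The parameter in [Sy] is shifted by one.) Call a splitting *admissible* if it is $k$-acylindrical and its edge groups are free abelian of rank at most $n$.

Let $\mathcal C$ be a class of groups closed under finite-index subgroups. Let $\varphi$ be a real-valued isomorphism invariant on $\mathcal C$ such that, for some constants $A_3,A_4$,
$$\varphi(L)=[K:L]\,\varphi(K),\qquad \varphi(K)\le A_3\,r(K)+A_4$$
whenever $L$ has finite index in $K\in\mathcal C$. Extend $\varphi$ by zero outside $\mathcal C$, and put $a=|A_3|+|A_4|$. Then $\varphi(K)\le a\,r(K)$ for every nontrivial finitely generated group $K$.

The *weighted complexity* of a nontrivial splitting $Y$ of $H$ is
$$C^\varphi(Y)=b_1(Y)+\sum_{v\text{ non-degenerate}}\bigl(1+\varphi(H_v)\bigr).$$
The trivial splitting has complexity $1$. Let $C^\varphi_{\max}(H)$ be the supremum of $C^\varphi$ over the reduced admissible splittings of $H$. The *volume* of a finitely generated one-ended group $G$ is
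$$V_n^\varphi(G)=\limsup_H\frac{C^\varphi_{\max}(H)}{[G:H]},$$
where $H$ runs over the finite-index normal subgroups, ordered by reverse inclusion [Sy, Definition 3.1]. We use only one property of this limit: a bound valid for all such $H$ inside a fixed finite-index subgroup is also a bound on the volume.

### Results

**Theorem A.** *Let $G$ be finitely generated and one-ended, and let $\varphi\ge0$. For every nontrivial admissible splitting $Y$ of $G$, reduced or not,*
$$V_n^\varphi(G)\ge\sum_{v\in V(Y)}\varphi(G_v).$$
*In particular, $V_n^\varphi(G)>0$ if some $\varphi(G_v)>0$.*

**Theorem B.** *Let $G$ be finitely generated and one-ended, and put $c=1+6k\bigl(1+2a(n+1)\bigr)$.*

1. *For every finite-index subgroup $K\le G$,*
$$V_n^\varphi(G)\le c\,\frac{r(K)-1}{[G:K]}<\infty .$$
2. *Suppose $V_n^\varphi(G)>0$, and let $f\colon G\to G$ be an endomorphism with finite-index image. Then the sequence $f^j(G)$ is eventually constant. If, moreover, all finite-index subgroups of $G$ are Hopfian and $G$ has no nontrivial finite normal subgroup (for instance, $G$ is torsion-free), then $f$ is an automorphism.*

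These statements contain the two main theorems of [Sy], Theorems 3.7 and 3.9, together with the finiteness result, Proposition 3.5.

The condition $\varphi\ge0$ is tacit in [Sy]. It is used in the last step of the proof of Theorem 3.7 and holds in all the applications there. Section 5 shows that the theorem is false without it. Theorem B needs no sign condition.

### Previous proofs

The only proofs of these results that I know are those in [Sy]. Positivity is proved there by expanding the complexity of the splitting induced on a finite-index subgroup. Degenerate vertices are assigned to edges, and the resulting differences are shown to be nonnegative case by case.

Finiteness and the endomorphism theorem rest on two substantial results about a nontrivial $k$-acylindrical splitting $Y$ of a finitely generated one-ended group $H$.

* **Linear acylindrical accessibility:** $|V(Y)|\le 2k(r(H)-1)+1$. Sela [Sel] obtained a bound depending on $H$ using the Rips machine, and Delzant [D] obtained one in terms of a finite presentation. The linear bound is due to Weidmann [W1]. Known proofs of linear bounds use Nielsen methods [W1, KW] or folding sequences [W2, Hil]. Hill [Hil] found the sharp bound on the number of edges.
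* **Weidmann's rank formula** [W3], the subject of a separate 22-page paper. It implies $\sum_v r(H_v)\le(2k+1)r(H)+\sum_e r(H_e)$.

### What is new

For Theorem A, we track only the total vertex weight, which reduction leaves unchanged. This removes the assignment of vertices to edges and the case analysis. The orbit count that remains is the last step of Sykiotis's proof.

The main simplification is in Section 3. One short argument gives linear bounds on both the number of edges and the ranks of the vertex groups. It uses no folding sequence, no induction on generating systems and no accessibility theorem. Its constants are worse than those of Weidmann and Hill, but only linearity matters here. We also do not need multiplicativity of $V_n^\varphi$.

Several ideas are borrowed. Shortest carrier graphs, and the comparison of an edge with the hull of a subgraph, come from work of White [Wh] and Souto [So] on hyperbolic 3-manifolds. The cancellation argument goes back to Nielsen, and its use with acylindricity appears in [W1, KW]. The deduction of B(2) from a rank bound follows [Sy], which builds on Hirshon [Hir] and Reznikov [R]. Accessibility was used to bound rank gradients in [DFV].

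### Standard facts

The proofs use only the following textbook facts; see [Ser, DD].

**(S1)** A splitting of a finitely generated group has finite quotient graph, and it restricts to a splitting of each finite-index subgroup.

**(S2)** Let $H$ be finitely generated and one-ended. Then $r(H)\ge2$, and finite-index subgroups of $H$ are one-ended. All edge groups in splittings of $H$ are infinite. Any action of $H$ on a tree with trivial edge stabilizers fixes a vertex.

**(S3)** If $L$ has finite index in a finitely generated group $K$, then $r(L)-1\le[K:L]\,(r(K)-1)$.

**(S4)** If $K$ acts on a connected graph $Z$ with finite quotient, then
$$r(K)\le |E(Z/K)|+\sum_{z\in V(Z/K)}r(K_z).$$

For a tree, (S4) follows from the usual generating set of a graph of groups. In general, apply this to the group of all lifts of elements of $K$ to the universal cover of $Z$. That group has the same quotient graph and stabilizers, and it maps onto $K$.

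## 2. Proof of Theorem A

Since $\varphi\ge0$, its extension by zero satisfies
$$\varphi(L)\ge[K:L]\,\varphi(K)\tag{1}$$
for every group $K$ and every finite-index subgroup $L$. For $d\ge1$, the group $\mathbb Z^d$ is isomorphic to a subgroup of index two in itself, so $\varphi(\mathbb Z^d)=0$. By (S2), edge groups in admissible splittings of finite-index subgroups of $G$ therefore have weight zero. Hence so do degenerate vertices.

Let $\Phi(Y)$ be the sum of the weights of *all* the vertex groups of $Y$. Let $H\lhd G$ have finite index, and let $Y_H$ be the induced admissible splitting of $H$. Over a vertex $v$ of $Y$ lie $[G:HG_v]$ vertices of $Y_H$. Each has group isomorphic to $H\cap G_v$, which has index $[HG_v:H]$ in $G_v$. By (1),
$$\Phi(Y_H)\ge[G:H]\,\Phi(Y).$$

If a non-loop edge of $Y_H$ has the same group as one of its endpoints, collapse it. This deletes a vertex of weight zero and leaves all other vertex groups unchanged. The splitting stays nontrivial. It also stays admissible, because surviving edges keep their stabilizers and distances between them do not increase.

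After finitely many collapses we reach a reduced admissible splitting $Y'$ with $\Phi(Y')=\Phi(Y_H)$. Its degenerate vertices have weight zero, so
$$C^\varphi_{\max}(H)\ge C^\varphi(Y')\ge\Phi(Y')\ge[G:H]\,\Phi(Y).$$
Divide by $[G:H]$ and pass to the limit. ∎

## 3. Short carrier graphs

Throughout this section, $H$ is a finitely generated one-ended group acting $k$-acylindrically on a tree $T$. Put $r=r(H)$ and $N=6k(r-1)$.

**Lemma.** *There are a connected graph $\Delta$, on which $H$ acts freely with at most $N$ orbits of edges, and an equivariant map $\Delta\to T$ that sends vertices to vertices and each edge to an edge or a vertex.*

*Proof.* A *carrier* consists of:

* a connected graph $\Gamma$ with a free $H$-action, such that $\Gamma/H$ is finite and $b_1(\Gamma/H)=r$;
* an equivariant map $p\colon\Gamma\to T$ sending vertices to vertices and each edge linearly onto a segment, possibly a point.

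The *length* of an edge is the length of its image. The length of the carrier is the sum of these integers over the orbits of edges. The Cayley graph for $r$ generators gives a carrier.

Choose a carrier of least length and, subject to that, with the fewest orbits of edges. A vertex of valence one in $\Gamma/H$ could be deleted with its edge. At a vertex of valence two, the two edges could be merged and the image straightened; these edges are distinct because $r\ge2$. So all valences are at least three, and $\Gamma/H$ has at most $3(r-1)$ edges.

Call an edge *long* if its length exceeds $2k$. A *cluster* is a component of the graph left after deleting the interiors of all long edges. The image of a cluster is a subtree of $T$.

**Step 1: the consequence of minimality.** Let $e$ be an oriented long edge, starting at a vertex $x$ in a cluster $C$. Let $\sigma=[x,z]$ be its initial segment of length one.

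> $(*)$ No path in $\Gamma$ that avoids the interiors of all translates of $\sigma$ joins $x$ to a point $y$ with $p(y)=p(z)$.

Suppose there were such a path. Subdivide $\Gamma$ at the orbits of $y$ and $z$. For each $h\in H$, delete the interior of $h\sigma$ and add an edge of length zero from $hy$ to $hz$. The graph stays connected, since $hx$ is still joined to $hz$. The action stays free, and the Euler characteristic of the quotient is unchanged. We obtain a shorter carrier, a contradiction.

**Step 2: cancellation is bounded.** With the same notation, we claim:

* **(a)** $p(e)\cap p(C)=\{p(x)\}$.
* **(b)** Let $e'\ne e$ be an oriented long edge starting at $x'\in C$, with $p(x')=p(x)$. Then the common initial segment of $p(e)$ and $p(e')$ has length at most $k$.

If (a) fails, the subtree $p(C)$ contains $p(z)$. A path in $C$ then violates $(*)$.

For (b), suppose first that $e'=he$ as oriented edges. Then $h\neq1$, and $h$ fixes the common initial segment pointwise. Acylindricity gives the bound.

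Otherwise, the initial unit segment $\sigma'$ of $e'$ is not a translate of $\sigma$. This holds even if $e'$ is a translate of the reversed edge $\bar e$, since the first and last unit segments of a long edge are different. If $p(\sigma')=p(\sigma)$, then a path in $C$ from $x$ to $x'$, followed by $\sigma'$, violates $(*)$. So in this case the common initial segment is a point.

**Step 3: collapsing the clusters gives a tree.** Let $X$ be the connected graph obtained from $\Gamma$ by collapsing each cluster to a vertex. Suppose $X$ contains an embedded cycle $e_1,\dots,e_m$, with indices modulo $m$. Let $C_i$ be the cluster where $e_i$ ends and $e_{i+1}$ starts. Let $\gamma_i\subset p(C_i)$ be the geodesic from the end of $p(e_i)$ to the start of $p(e_{i+1})$. Then
$$p(e_1)\,\gamma_1\,p(e_2)\,\gamma_2\cdots p(e_m)\,\gamma_m$$
is a closed path in $T$.

If $\gamma_i$ is not a point, then by (a) there is no backtracking at either of its ends. If $\gamma_i$ is a point, apply (b) to $\bar e_i$ and $e_{i+1}$: at most $k$ edges of $p(e_i)$ cancel against $p(e_{i+1})$.

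Each $p(e_i)$ has more than $2k$ edges, so at least one survives the cancellations at its two ends. What remains is a nonconstant closed path without backtracking in the tree $T$. This is impossible, so $X$ is a tree.

**Step 4: conclusion.** The group $H$ acts on $X$ with trivial edge stabilizers. By (S2) it fixes a vertex, so some cluster is $H$-invariant. This cluster has at most $3(r-1)$ orbits of edges, each of length at most $2k$. Subdividing its edges of positive length into unit segments gives $\Delta$. ∎

**Proposition.** *If the action on $T$ is a nontrivial splitting, with quotient $Y$, then*
$$|E(Y)|\le N,\qquad \sum_{v\in V(Y)}r(H_v)\le 2N+2\sum_{\epsilon\in E(Y)}r(H_\epsilon).$$

*Proof.* Take $p\colon\Delta\to T$ from the Lemma. Its image is an invariant subtree, so $p$ is onto. This gives the first inequality.

Fix a vertex $v$ of $T$. For each edge $\epsilon$ at $v$, remove the interior of $\epsilon$ from $T$ and let $T_\epsilon$ be the component not containing $v$. Form a graph $\Delta_v$ from $\Delta$ by identifying each subgraph $p^{-1}(T_\epsilon)$ to a single vertex.

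The graph $\Delta_v$ is connected, being a quotient of $\Delta$, and $H_v$ acts on it. Its edges are the edges of $\Delta$ whose image contains $v$. It has one vertex with stabilizer $H_\epsilon$ for each edge $\epsilon$ at $v$. All its other vertices have trivial stabilizer.

Apply (S4) to $\Delta_v$, and sum over representatives $v$ of the vertex orbits of $T$. The edge terms count the $H$-orbits of pairs $(e,v)$, where $e$ is an edge of $\Delta$ and $v$ is a vertex of $p(e)$. There are at most $2N$ such orbits. The vertex terms contribute $r(H_\epsilon)$ once for each of the two ends of each edge $\epsilon$ of $Y$. ∎

## 4. Proof of Theorem B

**(1)** Let $H$ have finite index in $G$, and let $Y$ be a nontrivial admissible splitting of $H$. Its vertex groups are nontrivial by (S2), and $b_1(Y)+|V(Y)|=|E(Y)|+1$. With $N=6k(r(H)-1)$, the Proposition gives
$$C^\varphi(Y)\le 1+|E(Y)|+a\sum_v r(H_v)\le 1+N+2a(n+1)N\le c\,(r(H)-1).$$
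The final bound also holds for the trivial splitting.

If $H\le K$, then (S3) gives
$$\frac{C^\varphi_{\max}(H)}{[G:H]}\le c\,\frac{r(H)-1}{[G:H]}\le c\,\frac{r(K)-1}{[G:K]}.$$
Passing to the limit proves (1).

**(2)** Each $f^j(G)$ has finite index in $G$ and is generated by $r(G)$ elements. By (1),
$$[G:f^j(G)]\le\frac{c\,(r(G)-1)}{V_n^\varphi(G)}\qquad\text{for all }j.$$
A decreasing sequence of subgroups of bounded index is eventually constant. So $f^{j+1}(G)=f^j(G)$ for some $j$.

Now assume the additional hypotheses. The map $f$ sends the Hopfian group $f^j(G)$ onto itself, so $\ker f\cap f^j(G)=1$. Thus $\ker f$ is a finite normal subgroup of $G$, and hence is trivial. Since $f^j$ is injective, the equality $f^j(f(G))=f^j(G)$ gives $f(G)=G$. ∎

## 5. The sign condition is necessary

This section is not used above. It shows that the hypothesis $\varphi\ge0$ cannot be dropped from Theorem A.

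Let $\mathcal C$ be the class of groups of type FP and cohomological dimension at most two. Put $\varphi=-\chi=b_1-b_2-1$. This invariant is multiplicative in the index [Br, Chapter IX], and $\varphi(K)\le r(K)-1$. Take $k=2$, $n=1$ and
$$G=(F_{30}\times F_{30})*_{\mathbb Z}F(x,y),$$
where $[x,y]$ is identified with a nontrivial element of the first factor.

The group $G$ is torsion-free. It is one-ended because the first factor is one-ended and $[x,y]$ lies in no proper free factor of $F(x,y)$. The splitting is $2$-acylindrical because $\langle[x,y]\rangle$ is malnormal in $F(x,y)$. We have
$$\varphi(F(x,y))=1>0,\qquad r(G)\le62,\qquad \chi(G)=29^2-1=840.$$

Let $H$ have index $d$ in $G$, and let $Y$ be a nontrivial admissible splitting of $H$. Since $H$ and the edge groups are of type FP, so are the vertex groups [Bi, Proposition 2.13]. They therefore lie in $\mathcal C$. The edge groups are infinite cyclic, so the vertex weights sum to $-\chi(H)=-840d$, and degenerate vertices contribute zero.

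By the Proposition and (S3), $|E(Y)|\le12\cdot61\,d=732d$. Hence
$$C^\varphi(Y)\le1+732d-840d<0.$$
Thus $C^\varphi_{\max}(H)=1$, attained by the trivial splitting. Since $G$ maps onto $\mathbb Z$, it has subgroups of arbitrarily large finite index, and so $V_1^\varphi(G)=0$.

## References

[Bi] R. Bieri, *Homological Dimension of Discrete Groups*, 2nd ed., Queen Mary College Mathematics Notes, 1981.

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[D] T. Delzant, Sur l'accessibilité acylindrique des groupes de présentation finie, *Ann. Inst. Fourier* 49 (1999).

[DD] W. Dicks and M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.

[DFV] J. DeBlois, S. Friedl and S. Vidussi, Rank gradients of infinite cyclic covers of 3-manifolds, *Michigan Math. J.* 63 (2014); arXiv:1212.4192.

[Hil] M. E. Hill, Accessibility of partially acylindrical actions, arXiv:2102.09887.

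[Hir] R. Hirshon, Some properties of endomorphisms in residually finite groups, *J. Austral. Math. Soc.* 24 (1977).

[KW] I. Kapovich and R. Weidmann, Acylindrical accessibility for groups acting on $\mathbb R$-trees, *Math. Z.* 249 (2005); arXiv:math/0210308.

[R] A. Reznikov, Volumes of discrete groups and topological complexity of homology spheres, *Math. Ann.* 306 (1996).

[Sel] Z. Sela, Acylindrical accessibility for groups, *Invent. Math.* 129 (1997), 527–565.

[Ser] J.-P. Serre, *Trees*, Springer, 1980.

[So] J. Souto, The rank of the fundamental group of certain hyperbolic 3-manifolds fibering over the circle, *Geom. Topol. Monogr.* 14 (2008), 505–518.

[Sy] M. Sykiotis, Complexity volumes of splittable groups, arXiv:1604.02725.

[W1] R. Weidmann, The Nielsen method for groups acting on trees, *Proc. London Math. Soc.* 85 (2002), 93–118.

[W2] R. Weidmann, On accessibility of finitely generated groups, *Q. J. Math.* 63 (2012); arXiv:math/0702185.

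[W3] R. Weidmann, A rank formula for acylindrical splittings, *Ann. Fac. Sci. Toulouse Math.* 24 (2015), 1057–1078.

[Wh] M. White, Injectivity radius and fundamental groups of hyperbolic 3-manifolds, *Comm. Anal. Geom.* 10 (2002), 377–395.
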